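\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\vep}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\bS}{\mathbb S}
\newcommand{\sN}{\mathsf N}
\newcommand{\sm}{\mathsf m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\tp}[1]{[\![#1]\!]}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Optimal inviscid limits of viscoelastic equations]{Optimal vanishing viscosity limits of compressible viscoelastic equations in smooth domains}
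\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing viscosity limit of the three-dimensional compressible viscoelastic equations in the half space and in smooth bounded domains, under the no-slip and the Navier-slip boundary conditions. Given a solution of the elastodynamic equations in $C([0,T];H^3)$ with no vacuum and an invertible deformation gradient, we prove that the solutions with small viscosity $\vep$ exist on the same interval, remain bounded in $H^2$, and converge in $H^1$ at the rate $\vep$. Neither $T$ nor the solution has to be small. The viscous data need only satisfy the boundary condition and lie within $O(\vep)$ of the inviscid data in $H^2$. In particular, under the no-slip condition the two problems may have the same data. The rate is exact unless the limit flow is a rigid motion. For smoother and compatible data, the same rate holds in Sobolev norms of any order. The earlier results for this problem concern a flat boundary and a short time interval, and give no rate.
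\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in the Eulerian coordinates}
Let $\Omega\subset\R^3$ be the half space $\{x_3>0\}$ or a bounded domain with smooth boundary. Write $\Gamma=\D\Omega$, and let $n$ be the outward unit normal. We study the limit $\vep\to0$ in the compressible neo-Hookean viscoelastic system
\begin{equation}\label{VE}
\begin{cases}
\D_t\rho^\vep+\Div(\rho^\vep u^\vep)=0,\\
\D_t(\rho^\vep u^\vep)+\Div(\rho^\vep u^\vep\otimes u^\vep)+\nabla p(\rho^\vep)-\vep\Div\bS(\nabla u^\vep)=\Div(\rho^\vep F^\vep F^{\vep\top}),\\
\D_tF^\vep+u^\vep\cdot\nabla F^\vep=\nabla u^\vep F^\vep .
\end{cases}
\end{equation}
The unknown $U^\vep=(\rho^\vep,u^\vep,F^\vep)$ consists of the density, the velocity and the deformation gradient, and $(\nabla u)_{ij}=\D_ju_i$. The pressure is any smooth function on $(0,\infty)$ with $p'\ge0$, for example $p=\rho^\gamma$, and
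\[
\bS(L)=\mu(L+L^\top)+\lambda(\tr L)I,\qquad \mu>0,\quad 2\mu+3\lambda>0 .
\]
We prescribe $U^\vep|_{t=0}=U^\vep_0$ and one of the following conditions.

\noindent{\bf Type I.} No-slip boundary condition:
\begin{equation}\label{BC1}
u^\vep=0\quad\text{on }\Gamma .
\end{equation}
{\bf Type II.} Navier-slip boundary condition, with a constant $\alpha\in\R$:
\begin{equation}\label{BC2}
u^\vep\cdot n=0,\qquad \big(\rho^\vep F^\vep F^{\vep\top}n+\vep\bS(\nabla u^\vep)n\big)_\tau=-\alpha\vep u^\vep_\tau\quad\text{on }\Gamma .
\end{equation}
The subscript $\tau$ denotes the tangential part. By the \emph{elastodynamic problem} we mean \eqref{VE} with \eqref{BC1} or \eqref{BC2} for $\vep=0$. Its solution is written $U=(\rho,u,F)$, with initial value $U_0$. Our purpose is to determine for how long, for which data and how fast $U^\vep$ approaches $U$.

\subsection{Reformulation in the Lagrangian coordinates}
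Let $\eta^\vep$ be the flow of $u^\vep$ with $\eta^\vep(0,x)=x$, and let $\eta$ be that of $u$. The first and third equations in \eqref{VE} integrate to
\begin{equation}\label{Lag}
U^\vep\circ\eta^\vep=\big(\rho^\vep_0/\det\nabla\eta^\vep,\ \D_t\eta^\vep,\ \nabla\eta^\vep F^\vep_0\big).
\end{equation}
Set $\kappa=(\rho_0,F_0)$ and $\kappa^\vep=(\rho^\vep_0,F^\vep_0)$. For matrices $\Lambda,Z$ with $\det\Lambda>0$, put
\[
P(\kappa,\Lambda)=\rho_0\Lambda F_0F_0^\top-p(\rho_0/\det\Lambda)\cof\Lambda,\qquad
\mathcal B(\Lambda)Z=\bS(Z\Lambda^{-1})\cof\Lambda ,
\]
where $\cof\Lambda=(\det\Lambda)\Lambda^{-\top}$. The momentum equation becomes
\begin{equation}\label{LE}
\rho^\vep_0\D_t^2\eta^\vep=\Div\big(P(\kappa^\vep,\nabla\eta^\vep)+\vep\mathcal B(\nabla\eta^\vep)\nabla\D_t\eta^\vep\big).
\end{equation}
Condition \eqref{BC1} says that $\eta^\vep=x$ on $\Gamma$. The first condition in \eqref{BC2} says that $\eta^\vep(t,\Gamma)\subset\Gamma$, which is a nonlinear constraint when $\Gamma$ is curved.

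We now recall what is known. For the Navier--Stokes equations, the no-slip condition produces a Prandtl layer. Under the Navier-slip condition the layer is weaker, and the limit was justified in conormal spaces by Masmoudi and Rousset \cite{MR} and, for compressible fluids, by Wang, Xin and Yong \cite{WXY}. For incompressible viscoelasticity in the plane, Cai, Lei, Lin and Masmoudi \cite{CLLM} obtained the limit globally in time for small data.

Wang and Xie \cite{WX} discovered that an invertible deformation gradient suppresses the strong boundary layer. They treated \eqref{VE}, \eqref{BC1} in the half plane, for small data in conormal spaces. The work closest to ours is that of Gu, Wang and Xie \cite{GWX}, who considered both boundary conditions in the three-dimensional half space. Using Lagrangian coordinates, they proved uniform Sobolev estimates of order $m\ge4$ on a short time interval and passed to the limit by compactness. Their data satisfy compatibility conditions up to order $m-1$, and these conditions depend on $\vep$. Neither paper gives a rate.

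A similar suppression of the layer occurs for free boundaries \cite{GL} and for transverse magnetic fields \cite{CLX}. The boundary layer equations that arise when $F$ degenerates were recently studied in \cite{LWXZ}. For the scalar quasilinear wave equations of nonlinear acoustics, Kaltenbacher and Nikoli\'c \cite{KN} proved a linear rate in the energy norm as the strong damping vanishes, for small data and short times.

\subsection{Main results}
We write $\|\cdot\|_s$ for the norm of $H^s(\Omega)$, $L^2_tH^s=L^2(0,T;H^s)$ and $Q=(0,T)\times\Omega$. For integers $s\ge0$, let
\[
\cC^s=\bigcap_{j=0}^sC^j([0,T];H^{s-j}),\qquad \tn{f}_s=\sum_{j=0}^s\|\D_t^jf(t)\|_{s-j}.
\]
The sums of a constant and an element of $\cC^s$ form the space $\cC^s_*$. The notation $f\ls g$ means $f\le Cg$ with $C$ independent of $\vep$.

Fix a constant state $\bar U=(\bar\rho,0,\bar F)$ with $\bar\rho>0$ and $\det\bar F\ne0$; it matters only in the half space. Let $T>0$. We call a solution $U$ of the elastodynamic problem an \emph{$H^s$ solution on $[0,T]$} if
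\[
U-\bar U\in C([0,T];H^s),\qquad \inf\rho_0>0,\qquad \inf|\det F_0|>0 .
\]
No further constraint is placed on $F_0$. The value $s=3$ is the least integer covered by the classical local theory of elastodynamics \cite{HKM,DH}.

\begin{theorem}\label{T1}
Let $U$ be an $H^3$ solution on $[0,T]$ with either boundary condition, and let $M>0$. There are $\vep_0,C>0$ with the following property. If $0<\vep\le\vep_0$, if $U_0^\vep$ satisfies the boundary condition \eqref{BC1}, respectively \eqref{BC2}, and if
\[
\|U^\vep_0-U_0\|_2\le M\vep ,
\]
then the viscous problem has a unique solution with $U^\vep-\bar U\in C([0,T];H^2)$ and $u^\vep\in L^2_tH^3$. It satisfies
\begin{gather}
\sup_{[0,T]}\|U^\vep-U\|_1\le C\vep,\qquad \|U^\vep-U\|_{L^2_tH^2}+\|U^\vep-U\|_{L^\infty(Q)}\le C\vep^{1/2},\label{rate}\\
\sup_{[0,T]}\|U^\vep-\bar U\|_2+\|\nabla u^\vep\|_{L^2_tL^\infty}\le C.\label{unif}
\end{gather}
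One may take $U^\vep_0=U_0$ for Type I, and for Type II if $\alpha u_0=0$ on $\Gamma$. In the remaining case one may take $U^\vep_0=(\rho_0,u_0,F_0+\vep F_1)$ with a suitable $F_1\in H^3$ independent of $\vep$.
\end{theorem}

\begin{rmk}
Since $T$ is arbitrary, the limit holds on every compact part of the lifespan of $U$. The requirement that $U_0^\vep$ satisfy the boundary condition is necessary for the existence of a solution that is continuous in $H^2$.
\end{rmk}

For higher norms we use the usual compatibility conditions. Compute the derivatives $\D_t^j\eta^\vep(0)$ recursively from \eqref{LE}. The data are \emph{compatible of order $r$} if the boundary conditions, written in Lagrangian coordinates, hold at $t=0$ together with their first $r$ time derivatives. Order $0$ is the boundary condition itself.

\begin{theorem}\label{T2}
Let $k\ge1$, $M>0$, and let $U$ be an $H^{2k+1}$ solution on $[0,T]$. Suppose that $U^\vep_0$ is compatible of order $k-1$ and that $\|U^\vep_0-U_0\|_{2k}\le M\vep$. Then, for small $\vep$, the viscous solution exists on $[0,T]$ and
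\begin{equation}\label{high}
\sup_{[0,T]}\big(\|U^\vep-U\|_k+\vep\|U^\vep-U\|_{k+1}\big)+\vep^{1/2}\|U^\vep-U\|_{L^2_tH^{k+1}}+\vep^{3/2}\|u^\vep\|_{L^2_tH^{k+2}}\le C\vep .
\end{equation}
Moreover, if $U$ is an $H^s$ solution for all $s$, then for every $k$ there is a family of viscous solutions on $[0,T]$, defined for small $\vep$, that satisfies \eqref{high}.
\end{theorem}

The next theorem shows that the rate, and the order of the uniform bound in Theorem \ref{T1}, are optimal.

\begin{theorem}\label{T3}
Let $U$ and $U^\vep$ be as in Theorem \ref{T1}.
\begin{enumerate}
\item[(i)] If $\nabla u+\nabla u^\top\not\equiv0$ in $Q$, then $\liminf_{\vep\to0}\vep^{-1}\|U^\vep-U\|_{L^2(Q)}>0$. For Type I, and in the half space, the hypothesis just says that $u\not\equiv0$.
\item[(ii)] For Type I, suppose that $U^\vep_0=U_0$ and that $\Div\bS(\nabla u_0)$ does not vanish identically on $\Gamma$. Then $u^\vep\notin L^\infty(0,t;H^3)$ for every $t\in(0,T]$.
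\end{enumerate}
\end{theorem}

\begin{rmk}
The situation in (ii) does occur. Let $\Omega$ be bounded, $\rho_0=1$, $F_0=I$ and $\mu p'(1)\ne\mu+\lambda$. Take a smooth $u_0$ with $u_0=0$ and $\D_nu_0=gn$ on $\Gamma$, where $g$ is not locally constant. Choose $\D_n^2u_0$ so that $\Delta u_0+p'(1)\nabla\Div u_0=0$ on $\Gamma$. Then $\D_t^j\eta(0)=0$ on $\Gamma$ for $j=1,2,3$, so that \cite{DH} provides an $H^3$ solution. On $\Gamma$ we have $\Div u_0=g$ and $\Div\bS(\nabla u_0)=(\mu+\lambda-\mu p'(1))\nabla\Div u_0\not\equiv0$. The viscous solutions with these data therefore lie outside the class used in \cite{GWX}.
\end{rmk}

\begin{rmk}
Our theorems start from a given inviscid solution and from data within $O(\vep)$ of it. They do not replace the part of \cite{GWX} that constructs an inviscid solution from an arbitrary bounded compatible family. We also leave open the case of Type II with $\alpha u_0|_\Gamma\not\equiv0$ and uncorrected data, which then violate \eqref{BC2}.
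\end{rmk}

\subsection{Comments on the main results and strategies of the proofs}
We do not derive uniform bounds for $U^\vep$ and then extract a limit. We construct the error $w\approx\eta^\vep-\eta$ directly, by a contraction on all of $[0,T]$. Its equation has the form
\[
\rho_0^\vep w_{tt}+Aw+\vep Bw_t=O(\vep)+\Div O(|\nabla w|^2)+\cdots ,
\]
where $A$ and $B$ are the elastic and viscous operators along $\eta$. For Theorem \ref{T1} we differentiate this equation only once in time, and this is why no higher compatibility condition is needed. The result is that $\nabla w=O(\vep)$ in $H^1$.

The quadratic term loses a derivative, which the viscosity restores at the cost $\vep^{-1/2}$. On the other hand, the dissipation and the ellipticity of $A$ give $\nabla w=O(\vep^{1/2})$ in $L^2_tH^2$, and hence $\nabla w=O(\vep^{3/4})$ in $L^2_tL^\infty$. The contraction constant is thus $O(\vep^{1/4})$, however large $U$ and $T$ may be.

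Recovering space regularity from time derivatives is the method of Dafermos and Hrusa \cite{DH}. That the elastic and viscous terms together control normal derivatives uniformly in $\vep$ is the key observation of \cite{WX,GWX}. Lemma \ref{relax} below is a coordinate-free form of it, proved by a spectral argument. The curved slip constraint is made linear by a change of unknown that leaves the inertial term unchanged.

Section 2 contains the basic inequalities and the equation for $w$. The estimates that are uniform in $\vep$ are proved in Section 3, and the theorems in Section 4.

\section{Preliminaries}

Throughout Sections 2 and 3, $k\ge1$ is fixed, $0<\vep\le1$, $U$ is an $H^{2k+1}$ solution, and $\|U_0^\vep-U_0\|_{2k}\le M\vep$. Theorem \ref{T1} corresponds to $k=1$.

\subsection{Product and interpolation estimates}
For integers $0\le r\le\min(a,b)$ with $a+b\ge r+2$, we have
\begin{equation}\label{prod}
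\|fg\|_r\ls\|f\|_a\|g\|_b,\qquad\text{and hence}\qquad \tn{fg}_s\ls\tn{f}_{s'}\tn{g}_s\quad\text{if }s'\ge\max(s,2).
\end{equation}
We also use Agmon's inequality $\|f\|_{L^\infty}^2\ls\|f\|_1\|f\|_2$, and the trace and intermediate derivative inequalities \cite[Chapter 1]{LM}
\begin{gather}
\sup_t\|z\|_s^2\ls\|z\|_{L^2_tH^{s+i}}\|z\|_{H^1_tH^{s-i}}\quad(i=0,1),\label{trace}\\
\|z_t\|_{L^2_tH^2}\ls\|z\|_{L^2_tH^3}+\|z\|_{H^2_tH^1}.\label{interm}
\end{gather}
In \eqref{trace}, $z$ is continuous in time with values in $H^s$. Finally, let $s\ge3$ and consider a bi-Lipschitz map whose gradient is bounded in $H^{s-1}$ up to a constant. Composition with this map or with its inverse is bounded on $H^r$ for $0\le r\le s$.

At each time, define
\[
\tp{f}=\tn{f}_k+\sum_{j=0}^{k-1}\|\D_t^jf\|_{k+1-j},\qquad \sN(f)=\tn{f}_k+\vep\tp{f},\qquad \sm(f)=\big(\tn{f}_k\tp{f}\big)^{1/2}.
\]
Then $\|f\|_{L^\infty}+\tn{f}_k\ls\sm(f)\le\vep^{-1/2}\sN(f)$.

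\begin{lemma}\label{Lprod}
{\rm(a)} $\sN(fg)\ls\sm(f)\sN(g)+\sN(f)\sm(g)$.

{\rm(b)} Let $h$ be smooth, let $c$ be bounded in $\cC^{k+1}_*$, and let $\sN(W)\ls\vep$. Then $h(c,W)$ is bounded in $H^{k+1}$ up to a constant, and $\sN(h(c,W)g)\ls\sN(g)$.
\end{lemma}

\begin{proof}
(a) If $k=1$, use $\tn{fg}_1\ls\|f\|_{L^\infty}\tn{g}_1+\tn{f}_1\|g\|_{L^\infty}$ and the same inequality for $\|fg\|_2$. If $k\ge2$, then
\begin{equation}\label{tame}
\tn{fg}_k\ls\tn{f}_k\tn{g}_k,\qquad \tp{fg}\ls\tn{f}_k\tp{g}+\tp{f}\tn{g}_k .
\end{equation}
For the second bound, consider $\D^af\,\D^bg$ with $|a|+|b|=k+1$, $|a|\le|b|$, and at most $k-1$ time derivatives in all. If $a=0$, bound $f$ in $L^\infty$. Otherwise $|a|\le k-1$ and $|b|\le k$, and we bound both factors in $H^1$.

(b) Let $\bar c$ be the constant part of $c$, and let $\tilde h=h(c,W)-h(\bar c,0)$. Since $\tp{c-\bar c}+\tp{W}\ls1$, the chain rule and \eqref{prod} give $\|\tilde h\|_{k+1}\ls1$, and also $\tp{\tilde h}\ls1$ if $k\ge2$. For $k\ge2$ we conclude by \eqref{tame}. For $k=1$, the function $\tilde h$ is a bounded multiplier on $H^1$ and $H^2$, and
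\[
\|\D_t(\tilde hg)\|_0\ls\|g_t\|_0+\|c_t\|_1\|g\|_1+\|W_t\|_0\|g\|_2\ls\sN(g),
\]
because $\|W_t\|_0\ls\vep$.
\end{proof}

Let $X$ be the Banach space of all $w\in\cC^{k+1}$ for which the norm
\[
\|w\|_X=\sup_t\tn{w}_{k+1}+\vep^{1/2}\|\nabla w\|_{H^{k+1}(Q)}+\vep^{3/2}\big\|\tp{\nabla w_t}\big\|_{L^2_t}
\]
is finite. From now on, $W=(w,w_t,\nabla w)$.

\begin{lemma}\label{Lemb}
If $w\in X$, then $W\in C([0,T];H^{k+1})$ and
\[
\sup_t\sN(W)+\vep^{1/4}\|\sm(W)\|_{L^2_t}+\vep^{1/2}\big\|\tp{W}\big\|_{L^2_t}+\vep^{1/2}\|\sN(\nabla w_t)\|_{L^2_t}\ls\|w\|_X .
\]
\end{lemma}

\begin{proof}
We have $\tn{W}_k\ls\tn{w}_{k+1}$ and $\tp{W}\ls\tn{w}_{k+1}+\tn{\nabla w}_{k+1}$. With the definition of $X$, this bounds the last two terms. The second term then follows from the Cauchy--Schwarz inequality. For the first term we need $\vep\sup_t\|\D_t^jw\|_{k+2-j}\ls\|w\|_X$ for $j\le k$. Apply \eqref{trace} with $i=0$ if $j<k$, and with $i=1$ if $j=k$. In each case one factor is $\ls\vep^{-1/2}\|w\|_X$ and the other is $\ls\vep^{-3/2}\|w\|_X$.
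\end{proof}

\subsection{Geometric identities}
The maps $\eta(t)$ are diffeomorphisms of $\bar\Omega$. The equations for $U$ give $U\circ\eta\in\cC^{2k+1}_*$. Since $\nabla\eta=(F\circ\eta)F_0^{-1}$, we obtain
\[
\eta_t\in\cC^{2k+1},\qquad \nabla\eta\in\cC_*^{2k+1}.
\]

For Type I, set $V=H^1_0(\Omega;\R^3)$ and $\sigma=0$. For Type II, set $V=\{\phi\in H^1:\phi\cdot n|_\Gamma=0\}$, and let $\sigma\in C^\infty(\R^3)$ agree near $\Gamma$ with the signed distance to $\Gamma$, negative in $\Omega$. In the half space we take $\sigma(y)=-y_3$ for Type II. Put $\nu=\nabla\sigma$, and define
\begin{align*}
\Xi(y,y')=y'-y&+\big[\sigma(y')-\sigma(y)-\nu(y)\cdot(y'-y)\big]\nu(y)\\
&-\big[\sigma(y')-\sigma(y)\big]\big(I-\nu(y)\otimes\nu(y)\big)\big(\nu(y')-\nu(y)\big).
\end{align*}
We have $\Xi=y'-y+O(|y'-y|^2)$. For small $\xi$, the equation $\Xi(y,y')=\xi$ therefore has a smooth solution $y'=\mathcal X(y,\xi)=y+\xi+O(|\xi|^2)$.

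Next let $N=\nu(\eta)$, and solve
\[
R_t=(N_t\otimes N-N\otimes N_t)R,\qquad R(0)=I .
\]
The matrix $R$ is orthogonal, and $R,R_t\in\cC_*^{2k+1}$. Our change of unknown is
\begin{equation}\label{chart}
\eta^\vep=\Phi(t,x,w):=\mathcal X\big(\eta(t,x),R(t,x)w\big).
\end{equation}
We write $\Phi_w$ for its Jacobian matrix in $w$; at $w=0$ it equals $R$. For Type I, and in the half space, $R=I$ and $\Phi=\eta+w$.

\begin{lemma}\label{Lchart}
For Type II, let $x\in\Gamma$ and let $|w|$ be small. Then
\[
Rn(x)=n(\eta),\qquad \sigma(\Phi)=w\cdot n(x).
\]
If $w\cdot n(x)=0$, then $\Phi\in\Gamma$ and $\Phi_wn(x)=n(\Phi)$. Consequently $(\Phi_w^{-\top}\phi)\cdot n(\Phi)=\phi\cdot n(x)$ for all $\phi\in\R^3$.
\end{lemma}

\begin{proof}
On $\Gamma$ we have $|N|=1$, so $N$ and $Rn$ solve the same linear ODE with the same initial value. For $y\in\Gamma$ and $\Pi=I-n(y)\otimes n(y)$, the definition of $\Xi$ reduces to
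\[
\Xi(y,y')=\Pi\big(y'-y-\sigma(y')\nu(y')\big)+\sigma(y')n(y).
\]
Thus $\Xi\cdot n(y)=\sigma(y')$, and if $y'\in\Gamma$ then $\D_{y'}\Xi\,n(y')=n(y)$. Take $y=\eta$ and $y'=\Phi$, and use $\Xi=Rw$ and $\Phi_w=(\D_{y'}\Xi)^{-1}R$.
\end{proof}

The inviscid slip condition contains a second condition on the velocity.

\begin{lemma}\label{Lhidden}
For Type II, $(\bS(\nabla u)n)_\tau=0$ on $[0,T]\times\Gamma$.
\end{lemma}

\begin{proof}
Fix $x\in\Gamma$ and a vector $e$ tangent to $\Gamma$ at $x$. Write $\Lambda=\nabla\eta(t,x)$ and $n=n(x)$. At the point $\eta(t,x)$, the vector $\Lambda e$ is tangent and $\Lambda^{-\top}n$ is normal. Since $F\circ\eta=\Lambda F_0$, the boundary condition reads $\Lambda e\cdot\Lambda F_0F_0^\top n=0$. At $t=0$ this gives $F_0F_0^\top n=|F_0^\top n|^2n$. Hence $\Lambda e\cdot\Lambda n=0$ for all $t$ and $e$, so $\Lambda n$ is a nonzero normal vector. Differentiating in $t$, with $\Lambda_t=(\nabla u)\Lambda$, yields $\Lambda e\cdot(\nabla u+\nabla u^\top)\Lambda n=0$.
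\end{proof}

\subsection{G\aa rding's inequality}
Let $\mathcal A=\D_\Lambda P(\kappa,\nabla\eta)$ and $\mathcal B=\mathcal B(\nabla\eta)$. Both tensors are symmetric, the first because it is a Hessian. Define
\[
\mathbf aZ=R^\top\mathcal A(RZ),\qquad \mathbf bZ=R^\top\mathcal B(RZ).
\]
These tensors lie in $\cC^{2k+1}_*\subset\cC_*^{k+2}$. A pair $(f,G)$ will denote the functional $\phi\mapsto\int_\Omega (f\cdot\phi+G:\nabla\phi)$ on $V$. With a constant $K$, put
\[
A(t)w=(Kw,\mathbf a\nabla w),\qquad B(t)w=(Kw,\mathbf b\nabla w).
\]

\begin{lemma}\label{Lgard}
If $K$ is large, then $\|w\|_1^2\ls\langle Aw,w\rangle$ and $\|w\|_1^2\ls\langle Bw,w\rangle$ for all $w\in V$ and $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $q(L)=(\tr L)^2-\tr(L^2)$. For smooth $\psi\in V$ we have $q(\nabla\psi)=\Div(\psi\Div\psi-\psi\cdot\nabla\psi)$. On $\Gamma$, the normal component of the field in parentheses equals $\psi\cdot(\psi\cdot\nabla)n$. Integration by parts, the trace inequality and density give
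\begin{equation}\label{null}
\Big|\int_\Omega g\,q(\nabla\psi)\Big|\ls\|g\|_{W^{1,\infty}}\|\psi\|_0\|\psi\|_1,\qquad \psi\in V .
\end{equation}
With $J=\det\nabla\eta$ and $L=Z(\nabla\eta)^{-1}$, a direct computation shows that
\begin{align*}
\mathcal AZ:Z&=\rho_0|ZF_0|^2+J\big[\rho p'(\rho)(\tr L)^2-p(\rho)q(L)\big],\\
\mathcal BZ:Z&=J\big[\mu|L|^2+(\mu+\lambda)(\tr L)^2-\mu q(L)\big],
\end{align*}
where $\rho=\rho_0/J$. Take $Z=\nabla(Rw)=R\nabla w+O(|w|)$. Then $L=(\nabla\psi)\circ\eta$ for $\psi=(Rw)\circ\eta^{-1}\in V$. The terms with $q$ are of lower order by \eqref{null}. The result follows because $F_0$ is uniformly invertible, $p'\ge0$ and $\mu+\lambda>0$.
\end{proof}

We fix such a $K$. For $1\le s\le k+1$, let $V^{s+1}=V\cap H^{s+1}$. Let $Y^s$ be the space of functionals $(f,G)$ with $f\in H^{s-1}$ and $G\in H^s$, with the quotient norm. After complexification,
\begin{equation}\label{ell}
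B(t)\ \text{ and }\ A(t)+\zeta B(t),\quad \operatorname{Re}\zeta\ge0,\quad\text{are isomorphisms }V^{s+1}\to Y^s .
\end{equation}
Indeed, by symmetry and Lemma \ref{Lgard} these forms are coercive on $V$. Thus \eqref{ell} is the Lax--Milgram lemma together with the usual regularity theorem for coercive problems, proved by difference quotients \cite{Nir}. That proof applies to both choices of $V$: after flattening $\Gamma$ and passing to a frame adapted to $n$, the space $V$ is invariant under tangential translations. The commutators with the coefficients are controlled by \eqref{prod}, since $\nabla\mathbf a,\nabla\mathbf b\in H^{k+1}$.

\subsection{The equation for the error}
The momentum equation, with the stress condition in \eqref{BC2} for Type II, is equivalent to
\begin{equation}\label{weak}
\int_\Omega\rho^\vep(\D_tu^\vep+u^\vep\cdot\nabla u^\vep)\cdot\psi+\big(\rho^\vep F^\vep F^{\vep\top}-p(\rho^\vep)I+\vep\bS(\nabla u^\vep)\big):\nabla\psi+\alpha\vep\Div\big((u^\vep\cdot\psi)\nu\big)=0
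\end{equation}
for all $\psi\in V$ with bounded support. The last term is the friction, written as a volume integral; it is absent for Type I.

Pull \eqref{weak} back by $\eta^\vep=\Phi(t,x,w)$, where $w(t)\in V$. By Lemma \ref{Lchart}, the test functions are exactly those of the form $\psi\circ\eta^\vep=\Phi_w^{-\top}\phi$ with $\phi\in V$. Let
\[
c=(\eta,\eta_t,\eta_{tt},\nabla\eta,\nabla\eta_t,R,R_t,R_{tt},\nabla R,\nabla R_t)\in\cC^{2k}_* .
\]
In the half space the entry $\eta$ is not needed and is omitted. By the chain rule, $\eta^\vep_t$, $\eta^\vep_{tt}-\Phi_ww_{tt}$ and $\nabla\eta^\vep_t-\Phi_w\nabla w_t$ are smooth functions of $(c,W)$. Likewise $\nabla\eta^\vep$, $\Phi_w$ and $\nabla(\Phi_w)$ are smooth functions of $(c,w,\nabla w)$. Moreover $\Phi_ww_{tt}\cdot\Phi_w^{-\top}\phi=w_{tt}\cdot\phi$. Hence \eqref{weak} becomes $\rho^\vep_0w_{tt}+(f,G)=0$, where
\begin{align*}
f&=f^0(c,\kappa^\vep,W)+\vep f^1(c,W)+\vep f^2(c,W)\nabla w_t,\\
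G&=G^0(c,\kappa^\vep,w,\nabla w)+\vep G^1(c,W)+\vep G^2(c,W)\nabla w_t .
\end{align*}
All the functions $f^i,G^i$ are smooth for small $W$. We record three properties.
\begin{itemize}
\item $G^0=\Phi_w^{-1}P(\kappa^\vep,\nabla\eta^\vep)$. Its derivative with respect to $\nabla w$ at $W=0$, $\kappa^\vep=\kappa$ is $\mathbf a$. Similarly $G^2(c,0)=\mathbf b$.
\item $f^1(c,0)$ and $G^1(c,0)$ are linear in $(\eta_t,\nabla\eta_t)$.
\item The functional $(f^0,G^0)(c,\kappa,0)$ vanishes, because $U$ solves the elastodynamic problem.
\end{itemize}

Subtract this last functional and expand at $W=0$. We append $\kappa$, $\kappa^\vep$ and $(\kappa^\vep-\kappa)/\vep$ to the list $c$, which remains bounded in $\cC^{2k}_*\subset\cC^{k+1}_*$. The equation takes the form
\begin{equation}\label{err}
\mathcal Lw:=\rho^\vep_0w_{tt}+Aw+\vep Bw_t+(c_1W,c_2w)=\ell^\vep+\mathcal R(w)\quad\text{in }V',
\end{equation}
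with $c_1,c_2\in\cC^{2k}_*$ independent of $\vep$. The source $\ell^\vep=(f^\vep,G^\vep)$ is given by
\[
f^\vep=f^0(c,\kappa,0)-f^0(c,\kappa^\vep,0)-\vep f^1(c,0)
\]
and the same formula for $G^\vep$. Therefore
\begin{equation}\label{source}
\sup_t\big(\tn{f^\vep}_{2k}+\tn{G^\vep}_{2k}\big)\ls\vep .
\end{equation}
By Taylor's formula, both components of $\mathcal R(w)=(f_{\mathcal R},G_{\mathcal R})$ are finite sums of terms
\begin{equation}\label{terms}
hWW,\qquad \vep hW,\qquad \vep hW\nabla w_t,\qquad\text{and, in $f_{\mathcal R}$ only,}\quad\vep h\nabla w_t .
\end{equation}
Here $h=h(c,W)$ denotes various smooth functions, and the products are taken entry by entry.

\section{Viscosity-Independent Estimates}

We first solve the linear problem $\mathcal Lw=\ell$. For a source written as $\ell=(f,G_1+G_2)$, set
\[
\|\ell\|_{\mathcal Y}=\|f\|_{H^k(Q)}+\|G_1\|_{H^{k+1}(Q)}+\vep^{-1/2}\|\sN(G_2)\|_{L^2_t}.
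\]

\begin{proposition}\label{Plin}
Let $\|\ell\|_{\mathcal Y}<\infty$. Let $w_j\in V\cap H^{k+2-j}$ for $0\le j\le k$, and let $w_{k+1}\in L^2$. Assume that the relations
\begin{equation}\label{rel}
\D_t^j(\mathcal Lw-\ell)|_{t=0}=0\quad\text{in }V',\qquad 0\le j\le k-1,
\end{equation}
hold when each $\D_t^iw(0)$ is replaced by $w_i$. If $\vep$ is small, there is a unique $V$-valued $w\in X$ with $\mathcal Lw=\ell$ and $\D_t^jw(0)=w_j$ for $j\le k+1$. It satisfies
\[
\|w\|_X\ls\cD:=\sum_{j=0}^k\|w_j\|_{k+2-j}+\|w_{k+1}\|_0+\|\ell\|_{\mathcal Y}.
\]
The constant and the threshold for $\vep$ do not depend on $\ell$ or on the $w_j$.
\end{proposition}

The proof occupies the next four subsections.

\subsection{A relaxation estimate}

\begin{lemma}\label{relax}
Let $1\le s\le k+1$ and let $\vep$ be small. Suppose that $z\in H^1_tV$ solves $\vep Bz_t+Az=g$, with $g\in L^2_tY^s$ and $z(0)\in V^{s+1}$. Then $z\in H^1_tV^{s+1}$, and for some $c_0>0$ independent of $\vep$,
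\begin{gather}
\|z(t)\|_{s+1}\ls e^{-c_0t/\vep}\|z(0)\|_{s+1}+\frac1\vep\int_0^te^{-c_0(t-t')/\vep}\|g(t')\|_{Y^s}\,dt',\label{rel1}\\
\|z\|_{L^2_tH^{s+1}}+\vep\|z_t\|_{L^2_tH^{s+1}}\ls\|z(0)\|_{s+1}+\|g\|_{L^2_tY^s}.\label{rel2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{ell}, $\mathcal K(t)=B(t)^{-1}A(t)$ is a norm-continuous family of bounded operators on $V^{s+1}$, and it is also one on $V$. The equation is the ODE $\vep z_t+\mathcal Kz=B^{-1}g$. It can be solved in $V^{s+1}$, and uniqueness in $V$ gives the asserted regularity.

For $\operatorname{Re}\zeta\ge0$, the operator $\mathcal K+\zeta=B^{-1}(A+\zeta B)$ is invertible on $V^{s+1}$. So the spectrum of $\mathcal K(t)$ lies in the open right half plane, and $\|e^{-\theta\mathcal K(t)}\|<1/2$ for some $\theta=\theta(t)>0$. This inequality persists for nearby $t$. By compactness, $\|e^{-\theta\mathcal K(t)}\|\to0$ as $\theta\to\infty$, uniformly in $t\in[0,T]$. Fix $\theta$ such that this norm is at most $1/4$ for all $t$.

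On an interval $[t,t+\vep\theta]$, the propagator of $\vep z_t+\mathcal Kz=0$ differs from $e^{-\theta\mathcal K(t)}$ by at most
\[
C_\theta\sup_{|t'-t|\le\vep\theta}\|\mathcal K(t')-\mathcal K(t)\| .
\]
For small $\vep$ its norm is therefore at most $1/2$. On shorter intervals the propagator is uniformly bounded. It follows that the propagator from $t'$ to $t$ is $O(e^{-c_0(t-t')/\vep})$, and Duhamel's formula gives \eqref{rel1}. Young's inequality and the ODE then give \eqref{rel2}.
\end{proof}

\subsection{Construction of the solution}
In this subsection $\vep$ is fixed. Apply $\D_t^k$ to the equation, take $y=\D_t^{k+1}w$ as the unknown, and express the lower derivatives of $w$ through $y$ and the $w_j$ by Taylor's formula. We obtain
\[
\rho^\vep_0y_t+\vep By+\cdots=\D_t^k\ell\in L^2_tV',\qquad y(0)=w_{k+1}.
\]
The dots contain a bounded multiple of $y$, known terms in $L^2_tV'$, and operators applied to repeated time integrals of $y$. By \eqref{prod}, these operators are bounded from $V$ to $V'$.

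Lions' theorem for coercive parabolic equations \cite[Chapter 3]{LM}, with Picard iteration for the Volterra terms, gives a unique solution $y\in L^2_tV\cap H^1_tV'\subset C([0,T];L^2)$. Integrating $k$ times and using \eqref{rel}, we obtain $\mathcal Lw=\ell$ with $w\in H^{k+1}_tV$.

For $0\le j\le k-1$, the function $z=\D_t^jw$ solves $\vep Bz_t+Az=g_j$, where
\[
g_j=\D_t^j\ell-\rho^\vep_0\D_t^{j+2}w-[\D_t^j,A]w-\vep[\D_t^j,B]w_t-\D_t^j(c_1W,c_2w).
\]
Up to constants, all coefficients here lie in $H^{k+1-j}$, and $k+1-j\ge2$. So for $1\le s\le k+1-j$, \eqref{prod} gives
\begin{equation}\label{gj}
\begin{aligned}
\|g_j\|_{Y^s}\ls{}&\|\D_t^j\ell\|_{Y^s}+\|\D_t^{j+2}w\|_{s-1}+\|\D_t^{j+1}w\|_{s-1}+\|\D_t^jw\|_s\\
&+\sum_{i<j}\big(\|\D_t^iw\|_{s+1}+\vep\|\D_t^{i+1}w\|_{s+1}\big).
\end{aligned}
\end{equation}

We claim that $\D_t^jw\in H^1_tH^{s+1}$ for all such $(s,j)$. This is known for $s=0$. We argue by induction on $s$ and, for fixed $s$, on $j$. By Lemma \ref{relax}, it is enough to show that the right side of \eqref{gj} is in $L^2_t$.
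\begin{itemize}
\item The first term is in $L^2_t$ by hypothesis.
\item The second is in $L^2_t$ because $w\in H^{k+1}_tV$ if $s\le2$, and by the case $(s-2,j+1)$ if $s\ge3$.
\item The next two are covered by the case $(s-1,j)$, and the sum by the cases $(s,i)$ with $i<j$.
\end{itemize}
The claim follows, and it shows that $w\in X$.

\subsection{Time derivative estimates}
Let $\fE(t)=\sup_{[0,t]}\tn{w}_{k+1}$, so that $\fE(0)\le\cD$.

\begin{lemma}\label{Ltime}
For $0\le t\le T$,
\[
\|\D_t^{k+1}w(t)\|_0^2+\|\D_t^kw(t)\|_1^2+\vep\int_0^t\|\D_t^{k+1}w\|_1^2\ls\cD^2+\int_0^t\fE^2 .
\]
\end{lemma}

\begin{proof}
The function $z=\D_t^kw$ satisfies $\rho^\vep_0z_{tt}+Az+\vep Bz_t=(\tilde f,\tilde G_1+\tilde G_2)$, with
\begin{gather*}
\tilde f=\D_t^k(f-c_1W),\qquad \tilde G_1=\D_t^k(G_1-c_2w)-[\D_t^k,\mathbf a]\nabla w,\\
\tilde G_2=\D_t^kG_2-\vep[\D_t^k,\mathbf b]\nabla w_t .
\end{gather*}
Since $\mathbf a_t,\mathbf b_t,c_1,c_2\in\cC_*^{k+1}$, \eqref{prod} gives
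\[
\|\tilde f\|_0+\|\D_t\tilde G_1\|_0\ls\tn{f}_k+\tn{G_1}_{k+1}+\fE,\qquad \|\tilde G_2\|_0\ls\tn{G_2}_k+\vep\fE ,
\]
and $\|\tilde G_1(0)\|_0\ls\cD$. Consequently
\begin{equation}\label{srcs}
\|\tilde G_1(t)\|_0^2+\int_0^t\big(\|\tilde f\|_0^2+\|\D_t\tilde G_1\|_0^2+\vep^{-1}\|\tilde G_2\|_0^2\big)\ls\cD^2+\int_0^t\fE^2 .
\end{equation}
Test the equation with $z_t\in L^2_tV$, and integrate the term with $\tilde G_1$ by parts in time:
\begin{multline*}
\Big[\frac12\int_\Omega\rho_0^\vep|z_t|^2+\frac12\langle Az,z\rangle-\int_\Omega\tilde G_1:\nabla z\Big]_0^t+\vep\int_0^t\langle Bz_t,z_t\rangle\\
=\int_0^t\!\!\int_\Omega\Big(\frac12\mathbf a_t\nabla z:\nabla z+\tilde f\cdot z_t-\D_t\tilde G_1:\nabla z+\tilde G_2:\nabla z_t\Big).
\end{multline*}
The tensor $\mathbf a_t$ is bounded, and $\rho_0^\vep$ is bounded below for small $\vep$. Lemma \ref{Lgard}, Young's inequality and \eqref{srcs} finish the proof.
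\end{proof}

\subsection{Normal derivative estimates}
We now apply Lemma \ref{relax} twice, at two consecutive orders of regularity.

\begin{lemma}\label{Lnor1}
For small $\vep$, $\ \fE(T)+\vep^{1/2}\|\D_t^{k+1}w\|_{L^2_tH^1}\ls\cD$.
\end{lemma}

\begin{proof}
Take $s=k-j$ in \eqref{gj}. This gives
\[
\|g_j\|_{Y^{k-j}}\ls\tn{f}_{k-1}+\tn{G_1}_k+\tn{G_2}_k+\|\D_t^{j+2}w\|_{k-1-j}+\tn{w}_k+\vep\fE .
\]
The first two terms are $\ls\cD$ uniformly in time. The third has $L^2_t$ norm at most $\vep^{1/2}\cD$. Also $\tn{w(t)}_k\ls\cD+\int_0^t\fE$. The kernel $\vep^{-1}e^{-c_0t/\vep}$ has $L^1$ norm $O(1)$ and $L^2$ norm $O(\vep^{-1/2})$. Therefore \eqref{rel1} yields
\[
\sup_{[0,t]}\|\D_t^jw\|_{k+1-j}\ls\cD+\sup_{[0,t]}\|\D_t^{j+2}w\|_{k-1-j}+\int_0^t\fE+\vep\fE(t),\qquad 0\le j\le k-1.
\]
Lemma \ref{Ltime} controls the indices $j=k+1$ and $j=k$. By descending induction on $j$,
\[
\fE(t)^2\ls\cD^2+\int_0^t\fE^2+\vep^2\fE(t)^2 .
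\]
Absorb the last term, apply Gronwall's inequality, and return to Lemma \ref{Ltime}.
\end{proof}

\begin{lemma}\label{Lnor2}
For small $\vep$, $\ \vep^{1/2}\|\nabla w\|_{H^{k+1}(Q)}+\vep^{3/2}\|\tp{\nabla w_t}\|_{L^2_t}\ls\cD$.
\end{lemma}

\begin{proof}
Let $b_j=\|\D_t^jw\|_{L^2_tH^{k+2-j}}$ for $0\le j\le k+1$, and let $b=\sum_jb_j$, which is finite. Take $s=k+1-j$ in \eqref{gj}. We have
\[
\|\D_t^j\ell\|_{L^2_tY^{s}}\ls\cD+\|\tp{G_2}\|_{L^2_t}\ls\vep^{-1/2}\cD .
\]
Apart from $\|\D_t^{j+2}w\|_{s-1}$ and the terms with a factor $\vep$, the other terms in \eqref{gj} are $\ls\fE\ls\cD$. Hence \eqref{rel2} gives
\begin{equation}\label{bj}
b_j+\vep\|\D_t^{j+1}w\|_{L^2_tH^{k+2-j}}\ls\vep^{-1/2}\cD+b_{j+2}+\vep b,\qquad 0\le j\le k-1 .
\end{equation}
Lemma \ref{Lnor1} gives $b_{k+1}\ls\vep^{-1/2}\cD$, and then \eqref{bj} bounds $b_{k-1}$. Next, \eqref{interm} applied to $\D_t^{k-1}w$ gives $b_k\ls b_{k-1}+b_{k+1}+\cD$. The remaining $b_j$ follow from \eqref{bj} in descending order. Thus $b\ls\vep^{-1/2}\cD+\vep b$, and so $b\ls\vep^{-1/2}\cD$. The second term in \eqref{bj} now gives the bound for $\tp{\nabla w_t}$.
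\end{proof}

Lemmas \ref{Lnor1} and \ref{Lnor2} complete the proof of Proposition \ref{Plin}.

\subsection{Nonlinear estimates}
When computing the $\mathcal Y$ norm of $\mathcal R$, we count $G_{\mathcal R}$ as a term of the type $G_2$.

\begin{lemma}\label{Lnon}
Let $M_1>0$. If $\vep$ is small and $\|w\|_X,\|w'\|_X\le M_1\vep$, then
\[
\|\mathcal R(w)-\mathcal R(w')\|_{\mathcal Y}\le C(M_1)\,\vep^{1/4}\|w-w'\|_X .
\]
\end{lemma}

\begin{proof}
Lemma \ref{Lemb} gives $\sN(W)+\sN(W')\ls\vep$. In particular $W$ and $W'$ are $O(\vep^{1/2})$ in $L^\infty$, so $\mathcal R$ is defined. Put $\hat w=w-w'$, and let $\tilde w$ stand for $w$ or $w'$. By \eqref{terms} and the mean value theorem, the difference is a finite sum of the products
\[
\tilde W\hat W,\qquad \vep\hat W,\qquad \vep\tilde W\nabla\hat w_t,\qquad \vep\hat W\nabla\tilde w_t,\qquad\text{and, in $f_{\mathcal R}$ only,}\quad\vep\nabla\hat w_t ,
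\]
each multiplied by a smooth function $h(c,W,W')$. By Lemma \ref{Lprod}(b), these factors $h$ may be dropped. Lemmas \ref{Lprod}(a) and \ref{Lemb} give
\begin{align*}
\vep^{-1/2}\|\sN(\tilde W\hat W)\|_{L^2_t}&\ls\vep^{-1/2}\Big(\|\sm(\tilde W)\|_{L^2_t}\sup_t\sN(\hat W)+\sup_t\sN(\tilde W)\,\|\sm(\hat W)\|_{L^2_t}\Big)\\
&\ls\vep^{-3/4}\|\tilde w\|_X\|\hat w\|_X,\\
\vep^{-1/2}\|\sN(\vep\tilde W\nabla\hat w_t)\|_{L^2_t}&\ls\sup_t\sN(\tilde W)\,\|\sN(\nabla\hat w_t)\|_{L^2_t}\ls\vep^{-1/2}\|\tilde w\|_X\|\hat w\|_X .
\end{align*}
The term $\vep\hat W\nabla\tilde w_t$ is treated like the last one. Finally,
\[
\vep^{-1/2}\|\sN(\vep\hat W)\|_{L^2_t}+\|\sN(\vep\nabla\hat w_t)\|_{L^2_t}\ls\vep^{1/2}\|\hat w\|_X .
\]
Since $\|f\|_{H^k(Q)}\ls\|\sN(f)\|_{L^2_t}$ and $\|\tilde w\|_X\le M_1\vep$, the lemma follows.
\end{proof}

\section{Proof of Theorems}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
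We work under the hypotheses of the first part of Theorem \ref{T2}. For $k=1$ they are those of Theorem \ref{T1}.

\smallskip
\noindent\emph{Step 1. Initial values.}
Let $w_j$, $0\le j\le k+1$, be the time derivatives at $t=0$ of $w=R^\top\Xi(\eta,\eta^\vep)$, computed formally from \eqref{LE}. Then $w_0=0$ and $w_1=u^\vep_0-u_0$. The other $w_j$ are determined by the differential form of \eqref{err}, in which each pair $(f,G)$ is replaced by $f-\Div G$. We claim that
\begin{equation}\label{jets}
\|w_j\|_{2k+2-2j}\ls\vep,\qquad 1\le j\le k+1 .
\end{equation}
This holds for $j=1$. Suppose that it holds up to the index $j+1$, where $0\le j\le k-1$. For $i\le j$, the function $\D_t^iW(0)$ is then $O(\vep)$ in $H^{2k-2j}$, and $\D_t^i\nabla w_t(0)$ is $O(\vep)$ in $H^{2k-1-2j}$. Also $\D_t^ic(0)$ is bounded in $H^{2k-2j}$ up to a constant. Apply $\D_t^j$ to the equation. Since $2k-2j\ge2$, \eqref{prod}, \eqref{source} and \eqref{terms} give $\|w_{j+2}\|_{2k-2-2j}\ls\vep$. This proves \eqref{jets}.

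Next, $w_j\in V$ for $j\le k$. For Type I this is the compatibility condition. For Type II, compatibility says that $\D_t\sigma(\eta^\vep)=\nu(\eta^\vep)\cdot\D_t\eta^\vep$ vanishes on $\Gamma$ at $t=0$, together with its first $k-1$ time derivatives. We conclude from $\sigma(\eta^\vep)=w\cdot n$.

The remaining compatibility conditions in \eqref{BC2} remove the boundary terms that appear when the differentiated equation is tested with $\phi\in V$. Indeed, by Lemma \ref{Lchart} the normal component of $\Phi_w^{-\top}\phi$ vanishes to order $k$ at $t=0$. Thus, with the $w_i$ inserted,
\begin{equation}\label{nrel}
\D_t^j\big(\mathcal Lw-\ell^\vep-\mathcal R(w)\big)|_{t=0}=0\quad\text{in }V',\qquad 0\le j\le k-1 .
\end{equation}

\smallskip
\noindent\emph{Step 2. The fixed point.}
Consider the closed set
\[
\mathcal S=\{w\in X:\ \|w\|_X\le M_1\vep,\quad \D_t^jw(0)=w_j\ \text{ for }0\le j\le k\}.
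\]
It is not empty if $M_1$ is large. To see this, extend the $w_j$ to $\R^3$, take $\chi_0\in C_c^\infty(\R)$ equal to $1$ near $0$, and define $\bar w$ by
\[
\bar w(0)=0,\qquad \D_t\bar w=\sum_{j=1}^k\frac{t^{j-1}}{(j-1)!}\,\chi_0\big(t(1-\Delta)\big)w_j .
\]
By Plancherel's theorem and \eqref{jets}, $\D_t^i\bar w$ is $O(\vep)$ in $C([0,T];H^{2k+2-2i})\cap L^2_tH^{2k+3-2i}$ for $1\le i\le k+1$. Hence $\|\bar w\|_X\ls\vep$, and $\bar w$ has the required initial values.

For $w\in\mathcal S$ and $j\le k-1$, the value $\D_t^j\mathcal R(w)(0)$ depends only on $w_0,\dots,w_k$. By \eqref{nrel}, Proposition \ref{Plin} therefore applies to $\ell=\ell^\vep+\mathcal R(w)$, with $G_1=G^\vep$ and $G_2=G_{\mathcal R}$. Call the solution $\mathcal Tw$. Since $\mathcal R(0)=0$, we obtain from \eqref{source}, \eqref{jets} and Lemma \ref{Lnon} that
\[
\|\mathcal Tw\|_X\le C_1\vep+C(M_1)\vep^{5/4},\qquad \|\mathcal Tw-\mathcal Tw'\|_X\le C(M_1)\vep^{1/4}\|w-w'\|_X ,
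\]
where $C_1$ does not depend on $M_1$. Fix $M_1\ge2C_1$. For small $\vep$, $\mathcal T$ is a contraction of $\mathcal S$. Its fixed point is a $V$-valued solution of \eqref{err} with $\|w\|_X\ls\vep$.

\smallskip
\noindent\emph{Step 3. Return to the Eulerian coordinates.}
Define $\eta^\vep$ by \eqref{chart}, and write $\eta^\vep=(\mathrm{id}+\omega)\circ\eta$. By Lemma \ref{Lemb},
\[
\|\omega\|_{k+1}\ls\vep,\qquad \|\omega\|_{k+2}\ls1,\qquad \|\omega\|_{W^{1,\infty}}\ls\vep^{1/2}.
\]
Extend $\omega$ to $\R^3$ with the same bounds. Then $\mathrm{id}+\omega$ is a diffeomorphism of $\R^3$ close to the identity, and it maps $\Gamma$ into $\Gamma$ because $w(t)\in V$. The image of each component of $\Gamma$ is open and closed in that component. Hence $\mathrm{id}+\omega$ maps $\Gamma$ onto $\Gamma$, and $\Omega$ onto $\Omega$.

Thus \eqref{Lag} defines $U^\vep$, with $U^\vep-\bar U\in C([0,T];H^{k+1})$ and $u^\vep\in L^2_tH^{k+2}$. The first and third equations in \eqref{VE} hold by construction, and \eqref{err} gives \eqref{weak}. So $U^\vep$ solves the viscous problem with the data $U_0^\vep$.

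By \eqref{Lag}, the difference $U^\vep\circ\eta^\vep-U\circ\eta$ is a sum of terms $hW$ and $h\,(\kappa^\vep-\kappa)$. By Lemma \ref{Lprod}(b), $h$ is a bounded multiplier on $H^k$ and $H^{k+1}$. Extending $U$ to $\R^3$, we also have
\[
U\circ\eta^\vep-U\circ\eta=\Big(\int_0^1\nabla U\circ(\mathrm{id}+s\omega)\,ds\ \omega\Big)\circ\eta .
\]
This is $O(\vep)$ in $H^{k+1}$, because $\nabla U\in H^{2k}\subset H^{k+1}$. Composing with $(\eta^\vep)^{-1}$, we find
\[
\|U^\vep-U\|_r\ls\|W\|_r+\vep,\qquad r=k,\ k+1 .
\]
Similarly, differentiating \eqref{chart} in time gives $\|u^\vep\|_{k+2}\ls1+\|w_t\|_{k+2}$. Now \eqref{high} follows from Lemma \ref{Lemb} and the definition of $X$.

For $k=1$, \eqref{high} and Agmon's inequality give \eqref{rate} and \eqref{unif}. In particular,
\[
\|\nabla(u^\vep-u)\|_{L^2_tL^\infty}^2\ls\|u^\vep-u\|_{L^2_tH^2}\|u^\vep-u\|_{L^2_tH^3}\ls1 .
\]

\smallskip
\noindent\emph{Step 4. Uniqueness.}
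Let $U^{(1)},U^{(2)}$ be two solutions in the class of Theorem \ref{T1}, with the same $\vep$ and the same data. Let $(\rho',u',F')$ be their difference. Both densities are bounded below, and the equation gives $\|\D_tu^{(i)}\|_1\le C_\vep(1+\|u^{(i)}\|_3)$. Test the differences of the transport equations with $\rho'$ and $F'$, and the difference of the identities \eqref{weak} with $u'$. The viscous term controls $\|u'\|_1^2$ modulo $\|u'\|_0^2$, by \eqref{null}. Using $H^1\subset L^3\cap L^6$ and the trace inequality, we obtain
\[
\frac{d}{dt}\int_\Omega\big(|\rho'|^2+\rho^{(1)}|u'|^2+|F'|^2\big)\le C_\vep\big(1+\|u^{(1)}\|_3^2+\|u^{(2)}\|_3^2\big)\|(\rho',u',F')\|_0^2 .
\]
Gronwall's inequality shows that the two solutions coincide.

\smallskip
\noindent\emph{Step 5. The data in Theorem \ref{T1}.}
For Type I, $U_0$ satisfies \eqref{BC1}. For Type II, we have $(\bS(\nabla u_0)n)_\tau=0$ by Lemma \ref{Lhidden}, and $F_0F_0^\top n=|F_0^\top n|^2n$ on $\Gamma$. Hence $U_0$ satisfies \eqref{BC2} if $\alpha u_0=0$ on $\Gamma$. In general, put
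\[
a=-\frac{\alpha u_0}{\rho_0\big(|F_0^\top\nu|^2+(1-|\nu|^2)^2\big)}\in H^3,\qquad F_0^\vep=(I+\vep\,a\otimes\nu)F_0 .
\]
On $\Gamma$ we have $a\cdot n=0$, and so
\[
\rho_0F^\vep_0F_0^{\vep\top}n=\rho_0|F_0^\top n|^2(n+\vep a).
\]
The tangential part of this vector is $-\alpha\vep u_0$, as \eqref{BC2} requires. Theorem \ref{T1} is proved.

\smallskip
\noindent\emph{Step 6. The last assertion of Theorem \ref{T2}.}
Extend $u$ to $-1\le t\le0$ by a reflection in time of sufficiently high order. This preserves the condition $u=0$, or $u\cdot n=0$, on $\Gamma$. Extend $\eta$ as the flow of this field, and take $\kappa^\vep=\kappa$. The formulas of Section 2 define $\Phi$, $\mathcal L$, $\ell^\vep$ and $\mathcal R$ on $[-1,T]$. Lemma \ref{Lgard} and Section 3 use only the regularity of $\eta$ and the fact that it is a flow on $\bar\Omega$, so they remain valid on this interval.

Let $\chi(t)$ be smooth, with $\chi=0$ near $t=-1$ and $\chi=1$ for $t\ge0$. Consider
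\[
\mathcal Lw=\chi\ell^\vep+\mathcal R(w)\quad\text{on }[-1,T],
\]
with all initial values $w_j=0$ at $t=-1$. The relations \eqref{nrel} hold trivially there, so Step 2 gives a solution with $\|w\|_X\ls\vep$. On $[0,T]$ this equation is \eqref{err}. Define $U^\vep$ by \eqref{Lag}, with $(\rho_0,F_0)$ in place of $(\rho_0^\vep,F_0^\vep)$. The argument of Step 3 shows that $U^\vep$ solves \eqref{VE} and the boundary condition on $[0,T]$, and that it satisfies \eqref{high}. This does not require $\eta^\vep(0)$ to be the identity. \qed

\subsection{Proof of Theorem \ref{T3}}
(i) Suppose that $\|U^\vep-U\|_{L^2(Q)}=o(\vep)$ along a sequence $\vep\to0$. The momentum and the inviscid flux in \eqref{VE} are smooth functions of $U^\vep$, and $U^\vep\to U$ uniformly. Subtract the two momentum equations and divide by $\vep$. We find that $\Div\bS(\nabla u^\vep)\to0$ in distributions, and hence $\Div\bS(\nabla u)=0$ in $Q$.

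Multiply this identity by $u$ and integrate by parts. The boundary term vanishes, because $u=0$ on $\Gamma$ for Type I, and by Lemma \ref{Lhidden} for Type II. Therefore $\int_\Omega\bS(\nabla u):\nabla u=0$. Since $\mu>0$ and $2\mu+3\lambda>0$, it follows that $\nabla u+\nabla u^\top\equiv0$, contrary to the hypothesis. For the last statement, note that a rigid motion is zero if it vanishes on $\Gamma$ or is square integrable in the half space.

(ii) The momentum equation shows that $\D_tu^\vep\in C([0,T];L^2)\cap L^2_tH^1$. By \eqref{BC1}, $\D_tu^\vep\in H^1_0$ at almost every time. If $u^\vep\in L^\infty(0,t;H^3)$, the same equation gives $\D_tu^\vep\in L^\infty(0,t;H^1_0)$. By weak continuity, $\D_tu^\vep(0)\in H^1_0$. We also have $\D_tu(0)\in H^1_0$. Since the two problems have the same data,
\[
\vep\rho_0^{-1}\Div\bS(\nabla u_0)=\D_tu^\vep(0)-\D_tu(0)\in H^1_0 ,
\]
which contradicts the hypothesis. \qed

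\end{document}
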